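\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Span}{span}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ex}[2]{\bigl|e^{i\langle #1,#2\rangle}\bigr|}
\newcommand{\eps}{\varepsilon}

\title[Weyl alternants, uniformly in the rank]
{Rootwise estimates for Weyl alternants, uniformly in the rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The rootwise estimate of Brumley--Marshall--Matz--Peterson and Li--Zhang
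bounds a Weyl alternant by a sum of products of rank-one factors
$\min\{1,t\}$, times an unspecified constant depending on the root system.
We remove this constant. For every irreducible root system and every
$\eps>0$, each root contributes at most $\min\{1+\eps,C_\eps t/h\}$, where
$h$ is the Coxeter number and $C_\eps$ depends only on $\eps$. The estimate
holds when both variables are complex, and each summand keeps its own
exponential. It follows that the best constant per root in the estimate
with factors $\min\{1,t/\kappa\}$ tends to one in high rank if and only if
$\kappa=o(h)$. We prove a similar bound for characters of compact simple Lie
groups. We also obtain derivative estimates that retain the directions of
differentiation in each summand, which answers a question of Li and Zhang.
The main ingredients are a randomly constructed chain of parabolic
subsystems and Jensen's inequality in the spectral parameter.
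\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Weyl alternants}

Let $\Phi$ be a reduced crystallographic root system in a Euclidean space
$V$, which we identify with its dual. Write $W$ for the Weyl group, $\Phi^+$
for a positive system, $N=|\Phi^+|$ and $r=\rank\Phi$. If $\Phi$ is
irreducible, its Coxeter number is $h=2N/r$. We extend the inner product
bilinearly to $V_\C$. For $\lambda,X\in V_\C$ and $\alpha\in\Phi$, put
\[
 A_\lambda^\Phi(X)=\sum_{w\in W}\det(w)e^{i\ip{w\lambda}{X}},
 \qquad
 t_\alpha(\lambda,X)=|\alpha(X)|\,|\ip{\lambda}{\alpha^\vee}|.
\]
In type $A_{n-1}$ we have $h=n$, and the \emph{Weyl alternant}
$A^\Phi_\lambda(X)$ is the $n\times n$ determinant
$\det(e^{i\lambda_jX_k})$.

Li and Zhang \cite[Theorem~1.1]{LZ} proved the rootwise estimate
\begin{equation}\label{eq:LZ}
 |A_\lambda^\Phi(X)|\le C_\Phi\sum_{w\in W}\prod_{\alpha\in\Phi^+}
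 \min\{1,t_\alpha(w\lambda,X)\},\qquad \lambda,X\in V.
\end{equation}
An equivalent bound is due independently to Brumley, Marshall, Matz, and
Peterson \cite[Theorem~2.5]{BMMP}. Neither result says how $C_\Phi$ depends
on $\Phi$, so \eqref{eq:LZ} gives no information on a sequence of
determinants of growing size. In \cite[Section~6.3]{LZ} the estimate is
extended to complex $\lambda$ and real $X$, at the price of multiplying every
summand by the largest of the numbers $|e^{i\ip{w\lambda}{X}}|$.

Our main result contains only an absolute constant. It allows both variables
to be complex, and it weights each summand by its own exponential.

\begin{theorem}[Rank-uniform alternant estimate]\label{thm:main}
There is an absolute constant $C$ such that, for every irreducible $\Phi$,
all $\lambda,X\in V_\C$, and all $0<\eps\le1$,
\begin{equation}\label{eq:main}
 |A_\lambda^\Phi(X)|\le\sum_{w\in W}\ex{w\lambda}{X}
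 \prod_{\alpha\in\Phi^+}
 \min\Bigl\{1+\eps,\ \frac{C}{\eps^6}\,\frac{t_\alpha(w\lambda,X)}{h}\Bigr\}.
\end{equation}
Moreover,
\begin{equation}\label{eq:one}
 |A_\lambda^\Phi(X)|\le\sum_{w\in W}\ex{w\lambda}{X}
 \prod_{\alpha\in\Phi^+}
 \min\Bigl\{1,\ CN^6\,\frac{t_\alpha(w\lambda,X)}{h}\Bigr\}.
\end{equation}
\end{theorem}

For reducible $\Phi$, the alternant factors and the theorem applies to each
component. Note that no summand in \eqref{eq:one} exceeds the corresponding
summand in the triangle inequality.

According to \eqref{eq:main}, cancellation begins at $t_\alpha\approx h$,
long before the value $t_\alpha\approx1$ suggested by \eqref{eq:LZ}. This
scale is the correct one. For $\kappa>0$, let $C_\Phi(\kappa)$ be the least
constant such that
\begin{equation}\label{eq:kappa}
 |A_\lambda^\Phi(X)|\le C_\Phi(\kappa)\sum_{w\in W}\ex{w\lambda}{X}
 \prod_{\alpha\in\Phi^+}\min\Bigl\{1,\frac{t_\alpha(w\lambda,X)}\kappa\Bigr\}
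\end{equation}
for all $\lambda,X\in V_\C$.

\begin{theorem}[Sharp transition scale]\label{thm:sharp}
There are absolute constants $c,C>0$ such that, for every irreducible $\Phi$,
\begin{alignat}{2}
 1\le C_\Phi(\kappa)^{1/N}&\le\exp\bigl(C(\kappa/h)^{1/6}\bigr),
   &\qquad&0<\kappa\le h,\label{eq:kappa-upper}\\
 C_\Phi(\kappa)^{1/N}&\ge\exp(c\kappa/h),
   &&8\le\kappa\le h.\label{eq:kappa-lower}
\end{alignat}
Hence, as $h\to\infty$, we have $C_\Phi(\kappa)^{1/N}\to1$ if and only if
$\kappa/h\to0$.
\end{theorem}

In particular, \eqref{eq:LZ} holds with $C_\Phi=\exp(CNh^{-1/6})$.

We turn to derivatives, for a fixed root system. Let
$\pi=\prod_{\alpha\in\Phi^+}\alpha$. In \cite[Theorem~1.2]{LZ}, each
derivative of $A^\Phi_\lambda/\pi$ in a unit direction $\xi$ costs a factor
$\|\lambda\|$. Li and Zhang ask in \cite[Remark~6.1]{LZ} whether the pairings
$\ip{w\lambda}{\xi}$ and $\alpha(\xi)$ can be kept in the individual
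summands, uniformly across the root hyperplanes. The answer is affirmative.
Put
\[
 m_\alpha(\lambda,X)=\frac{|\ip{\lambda}{\alpha^\vee}|}{1+t_\alpha(\lambda,X)}.
\]

\begin{theorem}[Directional derivative estimate]\label{thm:jets}
For every $\Phi$ and $k\ge0$ there is a constant $C_{\Phi,k}$ such that, for
all $\lambda,X,\xi_1,\dots,\xi_k\in V_\C$,
\begin{align*}
 \Bigl|D_{\xi_1}\cdots D_{\xi_k}\Bigl(\frac{A^\Phi_\lambda}{\pi}\Bigr)(X)\Bigr|
 \le C_{\Phi,k}&\sum_{w\in W}\ex{w\lambda}{X}
 \prod_{\alpha\in\Phi^+}m_\alpha(w\lambda,X)\\
 &\times\prod_{j=1}^k\Bigl(|\ip{w\lambda}{\xi_j}|
 +\sum_{\alpha\in\Phi^+}m_\alpha(w\lambda,X)\,|\alpha(\xi_j)|\Bigr).
\end{align*}
\end{theorem}

Since $m_\alpha(w\lambda,X)\le\|\alpha^\vee\|\,\|\lambda\|$, this contains
\cite[Theorem~1.2]{LZ}. Where $t_\alpha\ge1$, the number $m_\alpha$ is
comparable to $|\alpha(X)|^{-1}$. Far from the walls the last product is
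therefore what one gets by differentiating $e^{i\ip{w\lambda}{X}}/\pi(X)$.

\subsection{Spherical functions on complex simple Lie groups}

Let $\varphi(\lambda,X)$ be the spherical function of a complex simple group
with restricted root system $\Phi$, parametrized so that the tempered
parameters are real. Put $\varphi_0=\varphi(0,\cdot)$ and
$\rho=\frac12\sum_{\alpha\in\Phi^+}\alpha$. The classical explicit formula,
recalled in \cite[Section~6.2]{LZ}, gives
\[
 |\varphi(\lambda,X)|=\varphi_0(X)\,|A^\Phi_\lambda(X)|
 \prod_{\alpha\in\Phi^+}\frac{\ip{\rho}{\alpha^\vee}}{t_\alpha(w\lambda,X)}
\]
for regular $\lambda\in V_\C$, regular $X\in V$, and any $w\in W$. As
$\ip{\rho}{\alpha^\vee}<h$, the case $\eps=1$ of \eqref{eq:main} yields
\[
 |\varphi(\lambda,X)|\le C^N\varphi_0(X)\sum_{w\in W}\ex{w\lambda}{X}
 \prod_{\alpha\in\Phi^+}\Bigl(1+\frac{t_\alpha(w\lambda,X)}h\Bigr)^{-1}
\]
for all $\lambda\in V_\C$ and $X\in V$, with $C$ absolute.

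For a fixed complex group, earlier bounds are due to Cowling and Nevo
\cite{CN} and to the authors of \cite{BMMP,LZ}. Etingof and Rains \cite{ER}
gave bounds for $\varphi/\varphi_0$ that are uniform in both variables but do
not distinguish the roots. Floater \cite{Floater} bounded $\det(e^{x_jy_k})$
from both sides for real nodes. In another direction, Langen \cite{Langen}
and Chang, Li, Wen, and Wu \cite[Proposition~1.2]{CLWW} proved root-product
bounds for Dunkl kernels with general multiplicities. There the spatial
variable is real and the constants depend on the root system.

\subsection{Characters of compact Lie groups}

For $H\in V_\C$ put $\delta_\alpha(H)=\operatorname{dist}(\alpha(H),2\pi\Z)$.
Call $\lambda\in V$ regular integral if every $\ip{\lambda}{\alpha^\vee}$ is a
nonzero integer. The next result improves \cite[Theorem~1.4]{LZ}, which in
turn extends Zhang's estimate for $\mathrm{SU}(3)$ \cite{Zhang}.

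\begin{theorem}[Rank-uniform periodic estimate]\label{thm:periodic}
There is an absolute constant $C$ such that, for every irreducible $\Phi$
spanning $V$, every regular integral $\lambda$, all $H\in V_\C$, and all
$0<\eps\le1$,
\[
 |A^\Phi_\lambda(H)|\le\sum_{w\in W}\ex{w\lambda}{H}\prod_{\alpha\in\Phi^+}
 \min\Bigl\{1+\eps,\ \frac C{\eps^7}\,
 \frac{\delta_\alpha(H)\,|\ip{w\lambda}{\alpha^\vee}|}h\Bigr\}.
\]
\end{theorem}

For real $H$ we have $\delta_\alpha(H)\le\pi|\sin(\alpha(H)/2)|$. By the Weyl
character formula, every irreducible character $\chi_\mu$ of every compact
connected simple Lie group therefore satisfies
\[
 |\chi_\mu(\exp H)|\le\sum_{w\in W}\prod_{\alpha\in\Phi^+}
 \min\Bigl\{\frac{1+\eps}{2|\sin(\alpha(H)/2)|},\
 \frac C{\eps^7}\,\frac{|\ip{w(\mu+\rho)}{\alpha^\vee}|}h\Bigr\}.
\]

\subsection{Proof strategy and organization}

We split the alternant along the cosets of a parabolic subgroup, as in
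\cite{CN,LZ}. As in \cite{BMMP}, we handle the spectral walls by complex
analysis in $\lambda$. Double cosets and divided differences are not needed.
The difficulty is that there may be as many as $r$ successive splittings,
while each root may lose only a factor $1+\eps$ in total.

Section~\ref{sec:chains} constructs a chain of parabolic subsystems adapted
to $X$, in which almost every root $\alpha$ is removed at about the scale
$|\alpha(X)|$. We cut Dynkin diagrams along a randomly shifted grid, an idea
borrowed from the approximation of metric spaces by random trees
\cite{Bartal}. Section~\ref{sec:descent} proves an inequality that passes
from one member of the chain to the next. It moves $\lambda$ away from the
nearby walls by Jensen's inequality, and its loss depends only on the number
of roots removed. In Section~\ref{sec:main} we iterate this inequality. The
factors attached to each root telescope, which gives Theorems~\ref{thm:main}
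and~\ref{thm:sharp}. Section~\ref{sec:jets} proves Theorem~\ref{thm:jets},
and Section~\ref{sec:periodic} proves Theorem~\ref{thm:periodic}.

\subsection*{Notation}
Outside Section~\ref{sec:jets}, the letters $c$ and $C$ denote positive
absolute constants, not necessarily the same at each occurrence. We write
$\log^+y=\max\{0,\log y\}$, and $\|\cdot\|$ is the Hermitian norm on $V_\C$.
A vector is \emph{regular} for a root system if no root vanishes on it.

Rescaling the roots does not affect Theorems~\ref{thm:main}--\ref{thm:jets}.
In Sections~\ref{sec:chains}--\ref{sec:jets} we therefore rescale every root
so that $\ip\alpha\alpha=2$. Then $\alpha^\vee=\alpha$ and
$t_\alpha(\lambda,X)=|\alpha(X)\alpha(\lambda)|$.

\section{Chains of parabolic subsystems}\label{sec:chains}

A \emph{parabolic subsystem} of a root system $\Psi$ is a set
$\{\alpha\in\Psi:\alpha(v)=0\}$ with $v\in V$. Equivalently, it consists of
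the roots spanned by a subset of some simple system. A parabolic subsystem of
a parabolic subsystem is parabolic. Subsystems carry the induced positive
system, and $W_\Psi$ denotes the Weyl group of $\Psi$.

If $\Psi$ is irreducible, with Coxeter number $h_\Psi$, then
\begin{equation}\label{eq:frame}
 \sum_{\alpha\in\Psi^+}\alpha(\mu)\alpha(X)=h_\Psi\ip\mu X,
 \qquad \mu\in\Span_\C\Psi,\quad X\in V_\C.
\end{equation}
Indeed, both sides are invariant symmetric forms on $\Span_\C\Psi$ with trace
$2|\Psi^+|$. Taking $\mu=X$ real shows that $h_{\Psi'}\le h_\Psi$ for every
irreducible subsystem $\Psi'\subset\Psi$.

Before rescaling, the coefficients of a positive root in terms of the simple
roots are integers at most $6$, and root lengths in one component differ by a
factor at most $\sqrt3$. After rescaling, the nonzero coefficients thus lie
in $[\frac12,12]$.

\subsection{Random parabolic subsystems}

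\begin{lemma}[Random cut]\label{lem:cut}
Let $\Psi$ be a root system, $X\in V_\C$, and $\delta>0$. There is a random
parabolic subsystem $\Psi'\subset\Psi$ such that $|\alpha(X)|\le48\delta$ for
all $\alpha\in\Psi'$, and
\[
 \Prob(\alpha\notin\Psi')\le4|\alpha(X)|/\delta,\qquad\alpha\in\Psi.
\]
\end{lemma}

\begin{proof}
It suffices to prove the lemma for real $X$ with the constants $24$ and $2$.
One then applies it first to $\operatorname{Re}X$, and next to
$\operatorname{Im}X$ and the subsystem just obtained. We may also assume that
$\Psi$ is irreducible.

Choose simple roots $\alpha_j$ with $\alpha_j(X)\ge0$. The Dynkin diagram is
a tree with at most three ends. Fix one end $o$. The diagram is then a union
of at most two paths starting at $o$. Let $T_j$ be the sum of $\alpha_l(X)$
over the vertices $l$ that precede $j$ on the path from $o$. Choose $U$
uniformly in $[0,\delta)$, and delete the vertex $j$ if the interval
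$[T_j,T_j+\alpha_j(X))$ meets $U+\delta\Z$. Let $\Psi'$ be spanned by the
remaining simple roots.

The vertex $j$ is deleted with probability at most $\alpha_j(X)/\delta$.
Summing over the support of $\alpha$ gives
$\Prob(\alpha\notin\Psi')\le2|\alpha(X)|/\delta$.

The support of a root $\alpha\in\Psi'$ is connected, so it meets each of the
two paths in a subpath. The intervals attached to such a subpath join up to
an interval that misses $U+\delta\Z$. Hence the sum of $\alpha_j(X)$ over the
support is at most $2\delta$, and $|\alpha(X)|\le24\delta$.
\end{proof}

\subsection{A chain adapted to the spatial variable}

\begin{proposition}[Adapted chain]\label{prop:chain}
Let $\Phi$ be irreducible, let $X\in V_\C$ be regular, and let $0<\eps\le1$.
There are scales $\sigma_j=\sigma_0(\eps/4)^j>0$ and parabolic subsystems
\[
 \Phi=\Phi_0\supset\Phi_1\supset\dots\supset\Phi_m=\varnothing,
\]
not necessarily distinct, with the following properties.
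\begin{enumerate}
\item If $\Psi$ is an irreducible component of $\Phi_j$, then
$|\alpha(X)|\le h_\Psi\sigma_j$ for all $\alpha\in\Psi$.
\item Let $k(\alpha)$ be the largest $j$ with $\alpha\in\Phi_j$, and put
$y_\alpha=\eps^2h\sigma_{k(\alpha)+1}/|\alpha(X)|$. Then
\begin{equation}\label{eq:y}
 \sum_{\alpha\in\Phi^+}\log^+y_\alpha\le C\eps N.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Write $D(\Psi)=\max_{\alpha\in\Psi}|\alpha(X)|$. We first grow a random tree
whose nodes are irreducible parabolic subsystems, starting from $\Phi$. Given
a node $\Psi$, apply Lemma~\ref{lem:cut} with $\delta=D(\Psi)/96$,
independently of the earlier choices. The children of $\Psi$ are the
irreducible components of $\Psi'$. The value of $D$ at a child is at most half
its value at the parent, so the tree is finite. Two nodes are either nested
or orthogonal. Let $\Psi_\alpha$ be the smallest node containing $\alpha$.

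Fix $\alpha$. Let $\Psi^0\supset\Psi^1\supset\cdots$ be the nodes containing
it, and put $z_g=\eps D(\Psi^g)/|\alpha(X)|$. Given the tree up to generation
$g$, the probability that $\Psi^g=\Psi_\alpha$ is at most $384\eps/z_g$. Since
$z_{g+1}\le z_g/2$,
\[
 \E\log^+\frac{\eps D(\Psi_\alpha)}{|\alpha(X)|}
 \le384\eps\,\E\sum_g\frac{\log^+z_g}{z_g}\le C\eps.
\]
We may therefore fix a tree for which
\begin{equation}\label{eq:tree1}
 \sum_{\alpha\in\Phi^+}\log^+\frac{\eps D(\Psi_\alpha)}{|\alpha(X)|}\le C\eps N.
\end{equation}

For $s>0$, the maximal nodes among those with $h_\Psi\le s$ are mutually
orthogonal, and each has at most $\frac s2\rank\Psi$ positive roots. So at
most $rs/2$ positive roots satisfy $h_{\Psi_\alpha}\le s$, and
\begin{equation}\label{eq:tree2}
 \sum_{\alpha\in\Phi^+}\log^+\frac{\eps h}{h_{\Psi_\alpha}}
 =\int_0^{\eps h}\#\{\alpha\in\Phi^+:h_{\Psi_\alpha}\le s\}\,\frac{\mathrm ds}s
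 \le\eps N.
\end{equation}

Take $\sigma_0=D(\Phi)/h$. To pass from $\Phi_{j-1}$ to $\Phi_j$, replace any
component $\Psi$ with $D(\Psi)>h_\Psi\sigma_j$ by its children, and repeat
until no such component remains. Then (1) holds, and $\Phi_j$ is empty for
large $j$ because $X$ is regular. The node $\Psi_\alpha$ is replaced while
$\Phi_{k(\alpha)+1}$ is being formed. Thus
$D(\Psi_\alpha)>h_{\Psi_\alpha}\sigma_{k(\alpha)+1}$, so that
\[
 y_\alpha\le\frac{\eps D(\Psi_\alpha)}{|\alpha(X)|}\cdot
 \frac{\eps h}{h_{\Psi_\alpha}}.
\]
Now \eqref{eq:y} follows from \eqref{eq:tree1} and \eqref{eq:tree2}.
\end{proof}

\section{The descent inequality}\label{sec:descent}

Throughout this section $\Psi$ is a root system, possibly reducible, $\Psi'$
is a parabolic subsystem, $d=|\Psi^+\setminus\Psi'|$, and $0<\eps\le1$.

\subsection{Averaging in the spectral parameter}

The point of the next lemma is that its bound is proportional to $d$, although
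the maximum is inside the expectation.

\begin{lemma}[Avoiding the spectral walls]\label{lem:average}
There is a random vector $\eta\in\Span_\C\Psi$ with the following properties.
Its law has a density and is invariant under multiplication by unimodular
scalars. It satisfies $|\alpha(\eta)|\le1$ for all $\alpha\in\Psi$. For every
$\mu\in V_\C$,
\begin{equation}\label{eq:average}
 \E\max_{u\in W_\Psi}\sum_{\alpha\in\Psi^+\setminus u\Psi'}\ell_\alpha\le C\eps d,
 \qquad\text{where}\quad
 \ell_\alpha=\log^+\frac{2\eps}{|\alpha(\mu+\eta)|}.
\end{equation}
\end{lemma}

\begin{proof}
If we use independent vectors for the irreducible components, both sides of
\eqref{eq:average} are additive. So assume that $\Psi$ is irreducible. The
inequality is trivial if $d=0$. Observe that a bound
\begin{equation}\label{eq:smallball}
 \Prob(|\alpha(\mu+\eta)|\le s)\le Cs^2,\qquad s>0,
\end{equation}
implies $\E\ell_\alpha\le C\eps^2$ and $\E\ell_\alpha^2\le C\eps^2$.

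For the five exceptional types, choose $\eta$ uniformly in the subset of
$\Span_\C\Psi$ on which all roots have modulus at most $1$. Then
\eqref{eq:smallball} holds, and we may sum over all positive roots, of which
there are at most $120$.

In types $A_{n-1}$, $B_n$, $C_n$, and $D_n$, with $n\ge2$, the rescaled roots
have the form $\pm e_j\pm e_l$ or $\pm\sqrt2e_j$ in $\R^n$. Let
$\eta_1,\dots,\eta_n$ be independent and uniform in the complex disc of radius
$\frac12$. In type $A$ we project this vector onto the span of the roots, which
changes no $\alpha(\eta)$. Then \eqref{eq:smallball} holds, and for
$\alpha=\pm e_j\pm e_l$ it also holds conditionally on $\eta_j$.

Let $L_j$ be the sum of $\ell_\alpha$ over the positive roots that involve
$e_j$. Apart from the possible term with $\alpha=\pm\sqrt2e_j$, and
conditionally on $\eta_j$, it is a sum of $n-1$ independent variables whose
first two moments are at most $C\eps^2$. Hence
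$\E\max\{0,L_j-C\eps^2n\}^2\le C\eps^2n$. Summing over $j$ and using the
Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{eq:maxL}
 \E\max_jL_j\le C\eps^2n+(C\eps^2n^2)^{1/2}\le C\eps n.
\end{equation}

Given $u$, write $u\Psi'=\{\alpha:\alpha(v)=0\}$ with $v\in\R^n$. We find a set
$I$ of at most $4d/n$ indices such that every root outside $u\Psi'$ involves
some $e_j$ with $j\in I$.

In type $A$, let $I$ be the complement of a largest set of indices on which
$v_j$ is constant. Each coordinate of $v$ differs from at least $|I|$ others,
so $d\ge n|I|/2$. In the other types, let $I=\{j:v_j\ne0\}$. For $j\in I$ and
$l\ne j$, at least one of $e_j\pm e_l$ lies outside $u\Psi'$, so
$d\ge(n-1)|I|/2$.

The sum in \eqref{eq:average} is therefore at most $(4d/n)\max_jL_j$ for every
$u$, and \eqref{eq:maxL} completes the proof.
\end{proof}

\subsection{Descent to a parabolic subsystem}

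Let $\mathcal U$ be a set of representatives for the cosets
$W_{\Psi'}\backslash W_\Psi$. Then
\begin{equation}\label{eq:cosets}
 A^\Psi_\nu(X)=\sum_{u\in\mathcal U}\det(u)A^{\Psi'}_{u\nu}(X).
\end{equation}
For $R>0$ and for $\mu,\nu$ regular for $\Psi$, define
\[
 \mathcal Q(\mu,\nu)=
 \prod_{\substack{\alpha\in\Psi^+\\|\alpha(\mu)|\le\eps R}}
 \frac{|\alpha(\mu)|}{b_\alpha(\nu)},
 \qquad
 b_\alpha(\nu)=
 \begin{cases}
 |\alpha(\nu)|,&\alpha\in\Psi',\\
 \max\{|\alpha(\nu)|,2\eps R\},&\alpha\notin\Psi'.
 \end{cases}
\]
The group $W_{\Psi'}$ preserves $\Psi'$ and $\Psi\setminus\Psi'$, so
\begin{equation}\label{eq:Qinv}
 \mathcal Q(v\mu,v\nu)=\mathcal Q(\mu,\nu),\qquad v\in W_{\Psi'}.
\end{equation}

\begin{lemma}[Descent inequality]\label{lem:descent}
Let $X\in V_\C$, let $R>0$, and let $\mu\in V_\C$ be regular for $\Psi$. There
are a number $\Gamma\le e^{C\eps d}$ and a vector $\nu\in\mu+\Span_\C\Psi$,
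regular for $\Psi$, such that $|\alpha(\nu-\mu)|\le R$ for all $\alpha\in\Psi$
and
\begin{equation}\label{eq:descent}
 |A^\Psi_\mu(X)|\le\Gamma\sum_{u\in\mathcal U}
 \mathcal Q(u\mu,u\nu)\,|A^{\Psi'}_{u\nu}(X)|.
\end{equation}
If $|\alpha(\mu)|>\eps R$ for all $\alpha\in\Psi$, we can take $\nu=\mu$ and
$\Gamma=1$.
\end{lemma}

\begin{proof}
The last assertion follows from \eqref{eq:cosets}. In general, let $S$ be the
set of $\alpha\in\Psi^+$ with $|\alpha(\mu)|\le\eps R$, and put
\[
 g(\nu)=\frac{A^\Psi_\nu(X)}{\prod_{\alpha\in S}\alpha(\nu)},
 \qquad
 \Theta(\nu)=\max_{u\in W_\Psi}\sum_{\alpha\in\Psi^+\setminus\Psi'}
 \log^+\frac{2\eps R}{|\alpha(u\nu)|}.
\]
The alternant is skew in $\nu$, so it vanishes on each complex root hyperplane
and $g$ is entire. With $\eta$ as in Lemma~\ref{lem:average}, the function
$z\mapsto\log|g(\mu+zR\eta)|$ is subharmonic. The rotation invariance of $\eta$
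and \eqref{eq:average}, applied to $\mu/R$, give
\[
 \log|g(\mu)|-C\eps d\le\E\bigl[\log|g(\mu+R\eta)|-\Theta(\mu+R\eta)\bigr].
\]
With positive probability, $\nu=\mu+R\eta$ therefore satisfies
\begin{equation}\label{eq:choice}
 |g(\mu)|\le e^{C\eps d}e^{-\Theta(\nu)}|g(\nu)|.
\end{equation}
Since $\eta$ has a density, we can choose such a $\nu$ that is regular for
$\Psi$.

For $u\in\mathcal U$, let $S_u$ be the set of $\alpha\in\Psi^+$ with
$|\alpha(u\mu)|\le\eps R$. Up to signs, $S_u=uS$. Hence
\[
 \prod_{\alpha\in S}\frac{|\alpha(\mu)|}{|\alpha(\nu)|}
 =\prod_{\alpha\in S_u}\frac{|\alpha(u\mu)|}{|\alpha(u\nu)|},
 \qquad
 e^{-\Theta(\nu)}\le\prod_{\alpha\in\Psi^+}\frac{|\alpha(u\nu)|}{b_\alpha(u\nu)}
 \le\prod_{\alpha\in S_u}\frac{|\alpha(u\nu)|}{b_\alpha(u\nu)}.
\]
Insert \eqref{eq:cosets} into \eqref{eq:choice} and use these two relations in
the term indexed by $u$. This gives \eqref{eq:descent}.
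\end{proof}

\section{The rank-uniform estimate}\label{sec:main}

\subsection{Iterating the descent}

Let $\Phi$ be irreducible and $0<\eps\le1$. By continuity, it suffices to prove
Theorem~\ref{thm:main} for regular $\lambda$ and $X$. Take the chain of
Proposition~\ref{prop:chain}, and put
\[
 R_j=\eps/\sigma_j,\qquad\text{so that}\qquad \eps R_{j+1}=4R_j.
\]
Write $W_j=W_{\Phi_j}$, and let $\mathcal U_j$ be a set of representatives for
$W_{j+1}\backslash W_j$. Each $w\in W$ is uniquely a product
$u_{m-1}\cdots u_0$ with $u_j\in\mathcal U_j$.

Start with $\lambda_0=\lambda$. At stage $j$, apply Lemma~\ref{lem:descent} with
\[
 (\Psi,\Psi',\mu,R)=(\Phi_j,\Phi_{j+1},\lambda_j,R_j),
\]
using its last assertion whenever possible. Denote the resulting objects by
$\nu_j$, $\Gamma_j$, and $\mathcal Q_j$. In the term indexed by
$u_j\in\mathcal U_j$, continue with $\lambda_{j+1}=u_j\nu_j$. After $m$ stages
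we have one term for each $w$, and its alternant is the single exponential
$e^{i\ip{\lambda_m}{X}}$.

Fix $w=u_{m-1}\cdots u_0$, and put $\mu_j=u_{m-1}\cdots u_j\lambda_j$. Then
$\mu_0=w\lambda$, $\mu_m=\lambda_m$, and $\mu_{j+1}=u_{m-1}\cdots u_j\nu_j$.
Since $u_{m-1}\cdots u_j\in W_j$, we have
\begin{equation}\label{eq:steps}
 \mu_{j+1}-\mu_j\in\Span_\C\Phi_j,\qquad
 |\alpha(\mu_{j+1}-\mu_j)|\le R_j\quad(\alpha\in\Phi_j).
\end{equation}
By \eqref{eq:Qinv},
$\mathcal Q_j(u_j\lambda_j,u_j\nu_j)=\mathcal Q_j(\mu_j,\mu_{j+1})$. Thus
\begin{equation}\label{eq:Tw}
 |A^\Phi_\lambda(X)|\le\sum_{w\in W}T_w,\qquad
 T_w=\ex{\mu_m}{X}\prod_{j=0}^{m-1}\Gamma_j\,\mathcal Q_j(\mu_j,\mu_{j+1}),
\end{equation}
where $\mu_j$ and $\Gamma_j$ depend on $w$. Each root leaves the chain exactly
once, so
\begin{equation}\label{eq:Gamma}
 \prod_j\Gamma_j\le e^{C\eps N}.
\end{equation}

\subsection{The exponential factor}

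\begin{lemma}\label{lem:exp}
We have $|\ip{\mu_m-w\lambda}{X}|\le\frac43\eps N$.
\end{lemma}

\begin{proof}
For $j\le k(\alpha)$, let $h_j(\alpha)$ be the Coxeter number of the component
of $\Phi_j$ containing $\alpha$. It is nonincreasing in $j$.
Proposition~\ref{prop:chain}(1), used at the level $k(\alpha)$, therefore gives
$|\alpha(X)|\le h_j(\alpha)\sigma_{k(\alpha)}$. By \eqref{eq:frame} and
\eqref{eq:steps},
\[
 |\ip{\mu_{j+1}-\mu_j}{X}|
 =\Bigl|\sum_{\alpha\in\Phi_j^+}
 \frac{\alpha(\mu_{j+1}-\mu_j)\,\alpha(X)}{h_j(\alpha)}\Bigr|
 \le\sum_{\alpha\in\Phi_j^+}R_j\sigma_{k(\alpha)}.
\]
Since $R_j\sigma_{k(\alpha)}\le\eps4^{j-k(\alpha)}$, each root contributes at
most $\frac43\eps$ to the sum over $j$.
\end{proof}

\subsection{Matching the root factors}

Fix $\alpha\in\Phi^+$ and write $k=k(\alpha)$. Put
\[
 a_j=|\alpha(\mu_j)|\quad(0\le j\le k),\qquad
 a_{k+1}=\max\{|\alpha(\mu_{k+1})|,2\eps R_k\}.
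\]
The contribution of $\alpha$ to $\prod_j\mathcal Q_j(\mu_j,\mu_{j+1})$ is
\[
 f_\alpha=\prod_{\substack{0\le j\le k\\a_j\le\eps R_j}}\frac{a_j}{a_{j+1}}.
\]
Call $\alpha$ \emph{active} for $w$ if this product is not empty.

\begin{lemma}[Telescoping]\label{lem:telescope}
Put
\[
 F_\alpha=\min\Bigl\{1,\frac{12y_\alpha\,t_\alpha(w\lambda,X)}{\eps^6h}\Bigr\}.
\]
If $\alpha$ is active, then $f_\alpha\le\frac12F_\alpha$. Otherwise
$f_\alpha=F_\alpha=1$.
\end{lemma}

\begin{proof}
We have $R_k^{-1}=4\sigma_{k+1}/\eps^2$ and
$t_\alpha(w\lambda,X)=a_0|\alpha(X)|$. So the definition of $y_\alpha$ gives
\begin{equation}\label{eq:F}
 F_\alpha=\min\Bigl\{1,\frac{3a_0}{\eps^2R_k}\Bigr\}.
\end{equation}
For $j\le k$, \eqref{eq:steps} gives
$|a_j-a_0|\le\sum_{l<j}R_l\le\frac13\eps R_j$. Consequently,
\begin{equation}\label{eq:compare}
 a_j>\eps R_j\quad\Longrightarrow\quad a_j\le\tfrac32a_0
 \qquad(0\le j\le k).
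\end{equation}
If $\alpha$ is not active, then $\eps R_k<a_k\le\frac32a_0$, and $F_\alpha=1$ by
\eqref{eq:F}.

Suppose that $\alpha$ is active, and let $p\le k$ be the first index with
$a_p\le\eps R_p$. If $j<k$ and $a_j\le\eps R_j$, then
$a_{j+1}\le2R_j\le\eps R_{j+1}$. The product defining $f_\alpha$ thus runs over
all of $p\le j\le k$, and
\[
 f_\alpha=\frac{a_p}{a_{k+1}}\le\frac12\cdot\frac{a_p}{\eps R_k}\le\frac12.
\]
By \eqref{eq:F}, it remains to show that $a_p\le3a_0/\eps$. This is clear if
$p=0$. If $p\ge1$, then $a_{p-1}>\eps R_{p-1}$, and \eqref{eq:compare} gives
\[
 a_p\le a_{p-1}+R_{p-1}\le2a_{p-1}/\eps\le3a_0/\eps.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:sharp}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that no root is active for $w$. Since $\mu_j\in W_j\lambda_j$, the last
assertion of Lemma~\ref{lem:descent} was then used at every stage. Hence
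$\mu_m=w\lambda$ and all $\Gamma_j$ equal $1$. If some root is active, we use
\eqref{eq:Gamma} and Lemma~\ref{lem:exp}, and we gain a factor $\frac12$ from
Lemma~\ref{lem:telescope}. In both cases,
\begin{equation}\label{eq:Tbound}
 T_w\le\max\bigl\{1,\tfrac12e^{C\eps N}\bigr\}\,\ex{w\lambda}{X}
 \prod_{\alpha\in\Phi^+}F_\alpha.
\end{equation}

We have $\min\{1,ys\}\le\max\{1,y\}\min\{1,s\}$ for $y,s\ge0$. So \eqref{eq:Tw},
\eqref{eq:Tbound}, and \eqref{eq:y} give
\begin{equation}\label{eq:master}
 |A^\Phi_\lambda(X)|\le e^{C\eps N}\sum_{w\in W}\ex{w\lambda}{X}
 \prod_{\alpha\in\Phi^+}
 \min\Bigl\{1,\frac{12\,t_\alpha(w\lambda,X)}{\eps^6h}\Bigr\}.
\end{equation}
Distribute the first factor among the $N$ roots, and replace $\eps$ by $c\eps$
with $c$ small. This proves \eqref{eq:main}.

To prove \eqref{eq:one}, take $\eps=c/N$. If $c$ is small enough, the maximum in
\eqref{eq:Tbound} equals $1$, and \eqref{eq:y} forces $y_\alpha\le2$ for all
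$\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For $\kappa\le h/12$, the upper bound in \eqref{eq:kappa-upper} is
\eqref{eq:master} with $\eps=(12\kappa/h)^{1/6}$. For $h/12\le\kappa\le h$, use
$C_\Phi(\kappa)\le12^NC_\Phi(h/12)$.

We claim that $C_\Phi(\kappa)\ge C_\Psi(\kappa)$ for each parabolic subsystem
$\Psi=\{\alpha:\alpha(v)=0\}$. Let $\lambda',X'\in\Span_\C\Psi$, and apply
\eqref{eq:kappa} with $\lambda=\lambda'+sv$ and $X=X'-isv$. Then
\[
 i\ip{w\lambda}{X}=s^2\ip{wv}{v}+O(s)\qquad(s\to\infty).
\]
For $w$ in the stabilizer $W_\Psi$ of $v$, this exponent is exactly
$s^2\|v\|^2+i\ip{w\lambda'}{X'}$. Bound the factors of the roots outside $\Psi$ by
$1$, divide by $e^{s^2\|v\|^2}$, and let $s\to\infty$. The claim follows. With
$\Psi=\varnothing$ it gives $C_\Phi(\kappa)\ge1$.

In type $A_{l-1}$, Taylor expansion at regular $\lambda$ and $X$ gives
\[
 |A_{s\lambda}(X)|\sim
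 \frac{\prod_{\alpha>0}t_\alpha(s\lambda,X)}{1!\,2!\cdots(l-1)!}
 \qquad(s\to0).
\]
For small $s$, the $l!$ products in \eqref{eq:kappa} are all equal. Since
$j!\le l^{j-1}$ for $j\le l$, we get
\[
 C_{A_{l-1}}(\kappa)\ge\frac{\kappa^{\binom l2}}{1!\,2!\cdots l!}
 \ge(\kappa/l)^{\binom l2}.
\]
Inspection of the Dynkin diagrams shows that $\Phi$ has a parabolic subsystem of
type $A_{n-1}$ with $n\ge h/4$. For $8\le\kappa\le h$, put
$l=\lfloor\kappa/4\rfloor$, so that $2\le l\le n$. Then $\Phi$ has a parabolic
subsystem with $\lfloor n/l\rfloor\ge n/(2l)$ components of type $A_{l-1}$. The
best constant is multiplicative over components. Therefore
\[
 \log C_\Phi(\kappa)\ge\frac n{2l}\binom l2\log4\ge ch\kappa\ge cN\kappa/h,
\]
where we used $r\le h$. This is \eqref{eq:kappa-lower}. The last assertion of the
theorem follows because $C_\Phi(\kappa)$ is nondecreasing in $\kappa$.
\end{proof}

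\begin{remark}[What remains open]
There is a gap between the exponents $\frac16$ and $1$ in
Theorem~\ref{thm:sharp}, and we do not expect the exponent $6$ in
Theorem~\ref{thm:main} to be optimal. In particular, we have not decided whether
\eqref{eq:one} holds with an absolute constant in place of $CN^6/h$. The
theorem above shows that this coefficient cannot tend to zero.
\end{remark}

\section{Directional derivative estimates}\label{sec:jets}

In this section all constants, including those implicit in $\lesssim$, may depend
on $\Phi$ and $k$. We do not assume that $\Phi$ is irreducible or spans $V$. The
function
\[
 E^\Phi_\lambda(X)=\frac{A^\Phi_\lambda(X)}{\pi(\lambda)\pi(X)}
\]
is entire in $(\lambda,X)$. For a polynomial $p$ on $V_\C$, let $p(\mathrm D)$ be
the constant-coefficient operator in $X$ that multiplies $e^{i\ip\mu X}$ by
$p(\mu)$. Put
\[
 \Omega_\Phi(\mu,X)=\Bigl\{\mu+\sum_{\alpha\in\Phi^+}z_\alpha\alpha:
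 z_\alpha\in\C,\ |z_\alpha|\le m_\alpha(\mu,X)\Bigr\}.
\]

\begin{proposition}\label{prop:symbol}
If $\deg p\le k$, then for all $\lambda,X\in V_\C$,
\begin{equation}\label{eq:symbol}
 |p(\mathrm D)E^\Phi_\lambda(X)|\lesssim\sum_{w\in W}
 \frac{\ex{w\lambda}{X}}{\prod_{\alpha\in\Phi^+}(1+t_\alpha(w\lambda,X))}
 \sup_{\Omega_\Phi(w\lambda,X)}|p|.
\end{equation}
\end{proposition}

Theorem~\ref{thm:jets} follows on taking $p(\mu)=\prod_ji\ip{\mu}{\xi_j}$ and
multiplying by $|\pi(\lambda)|=|\pi(w\lambda)|$. Let $B_s$ be the closed ball of
radius $s$ about $0$ in $V_\C$.

\begin{lemma}\label{lem:enlarge}
Suppose that $\Phi$ is irreducible and spans $V$. Let $\mu,X\ne0$ and
$\delta=\min\{\|\mu\|,\|X\|^{-1}\}$. If $\deg p\le k$ and $b\ge1$, then
\[
 \sup_{\Omega_\Phi(\mu,X)+B_{b\delta}}|p|\lesssim b^k\sup_{\Omega_\Phi(\mu,X)}|p|.
\]
\end{lemma}

\begin{proof}
Consider the span of the roots with $\alpha(\mu)\ne0$. A reflection $s_\beta$ with
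$\beta(\mu)=0$ permutes these roots. If $\beta(\mu)\ne0$, then $\beta$ lies in the
span, so $s_\beta$ again preserves it. By irreducibility the span is $V$.
Compactness of the unit sphere now gives $c>0$ such that, for every $\mu\neq0$,
the roots with $|\alpha(\mu)|\ge c\|\mu\|$ span $V$. These roots satisfy
$m_\alpha(\mu,X)\gtrsim\delta$.

The convex balanced set $K=\Omega_\Phi(\mu,X)-\mu$ therefore contains
$B_{c\delta}$, and $K+B_{b\delta}\subset sK$ with $1\le s\lesssim b$. Finally,
$\sup_{\mu+sK}|p|\le s^k\sup_{\mu+K}|p|$, by the maximum principle for
$z^{-k}p(\mu+zv)$ on $|z|\ge1$, with $v\in K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:symbol}]
If $\Phi=\varnothing$, the two sides are equal. We argue by induction on $\dim V$.

Suppose first that $V=V_1\oplus V_2$ is a nontrivial orthogonal decomposition with
$\Phi\subset V_1\cup V_2$. Then $E^\Phi_\lambda(X)=E_1(X_1)E_2(X_2)$, and
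$\Omega_\Phi$ is a product. Apply the induction hypothesis on $V_1$ to the
polynomial $\mu_1\mapsto p(\mu_1,\mathrm D)E_2(X_2)$, and then on $V_2$ to each
$p(\mu_1,\cdot)$. This gives \eqref{eq:symbol}. We may thus assume that $\Phi$ is
irreducible and spans $V$, and that \eqref{eq:symbol} holds for all its proper
parabolic subsystems. By continuity we may assume $\lambda,X\ne0$.

Let $M=\|\lambda\|$, and suppose that $M\|X\|\le1$. Since
$E^\Phi_\lambda(Z)=E^\Phi_{\lambda/M}(MZ)$, the derivatives of order $j\le k$ at
$X$ are $O(M^j)$. By Cauchy's estimates for the coefficients of $p$, the left side
of \eqref{eq:symbol} is $O(\sup_{B_M}|p|)$. As $B_M\subset\lambda+B_{2M}$,
Lemma~\ref{lem:enlarge} bounds this by a constant times the term $w=1$.

Now suppose that $M\|X\|>1$, and put $\delta=\|X\|^{-1}$. Let $Y$ be whichever of
$\operatorname{Re}X$ and $\operatorname{Im}X$ has the larger norm. Choose a simple
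system for which $Y$ is dominant, and delete a simple root with the largest value
at $Y$. The remaining simple roots span a proper parabolic subsystem $\Psi$ with
\begin{equation}\label{eq:large}
 |\alpha(X)|\gtrsim\|X\|,\qquad\alpha\in\Phi\setminus\Psi.
\end{equation}

Fix a regular unit vector $\xi$ depending only on $\Phi$. Each of the $N$ functions
$z\mapsto\alpha(\lambda+z\xi)$ has one zero. Some circle $|z|=s\le\delta$ has
distance $\gtrsim\delta$ from all these zeros. The maximum principle on the
enclosed disc gives a vector $\nu$ with
\begin{equation}\label{eq:nu}
 \|\nu-\lambda\|\le\delta,\qquad\min_{\alpha\in\Phi}|\alpha(\nu)|\gtrsim\delta,
 \qquad|p(\mathrm D)E^\Phi_\lambda(X)|\le|p(\mathrm D)E^\Phi_\nu(X)|.
\end{equation}

Put $\varpi=\prod_{\alpha\in\Phi^+\setminus\Psi}\alpha$. By \eqref{eq:cosets} and
$\pi(u\nu)=\det(u)\pi(\nu)$, we have, for $Z$ near $X$,
\[
 E^\Phi_\nu(Z)=\sum_{u\in W_\Psi\backslash W}
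 \frac{E^\Psi_{u\nu}(Z)}{\varpi(u\nu)\varpi(Z)}.
\]
In Leibniz's rule, a derivative $\mathrm D^\gamma(1/\varpi)$ is paired with
$(\partial^\gamma p)(\mathrm D)E^\Psi_{u\nu}$. By \eqref{eq:large}, the former is
$O(\delta^{|\gamma|}/|\varpi(X)|)$ at $X$. To the latter we apply
\eqref{eq:symbol} for $\Psi$, together with Cauchy's estimate
$\delta^{|\gamma|}|\partial^\gamma p(\mu)|\lesssim\sup_{\mu+B_\delta}|p|$. Since
$|\varpi|$ is $W_\Psi$-invariant, we obtain
\[
 |p(\mathrm D)E^\Phi_\nu(X)|\lesssim\sum_{w\in W}
 \frac{\ex{w\nu}{X}\,\sup_{\Omega_\Psi(w\nu,X)+B_\delta}|p|}
 {\prod_{\alpha\in\Psi^+}(1+t_\alpha(w\nu,X))
  \prod_{\alpha\in\Phi^+\setminus\Psi}t_\alpha(w\nu,X)}.
\]

For $\alpha\notin\Psi$, \eqref{eq:large} and \eqref{eq:nu} give
$t_\alpha(w\nu,X)\gtrsim1$. So we may replace $t_\alpha$ by $1+t_\alpha$ in the
last product. Passing from $\nu$ to $\lambda$ changes each exponent and each
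$t_\alpha$ by $O(1)$. It changes each $m_\alpha$ by $O(\delta)$, because
$a\mapsto a/(1+a|\alpha(X)|)$ is $1$-Lipschitz on $[0,\infty)$. In particular,
\[
 \Omega_\Psi(w\nu,X)+B_\delta\subset\Omega_\Phi(w\lambda,X)+B_{C\delta}.
\]
Lemma~\ref{lem:enlarge} now gives \eqref{eq:symbol}.
\end{proof}

\section{Estimates for characters of compact Lie groups}\label{sec:periodic}

We return to the original lengths of the roots. As in \cite[Section~7]{LZ}, we
reduce the periodic estimate to the linear one by localizing in the affine Weyl
arrangement. To keep the constants absolute, we localize at a random vertex of
the alcove.

\subsection{Localization at a vertex}

\begin{lemma}\label{lem:vertex}
Let $\Phi$ be irreducible and span $V$, let $0<\eps\le1$, and suppose that
$0\le\operatorname{Re}\alpha(H)\le2\pi$ for all $\alpha\in\Phi^+$. There are
$v\in V$ and $\mathcal B\subset\Phi^+$ such that
\[
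 \alpha(v)\in2\pi\Z\quad\text{and}\quad|\alpha(H-v)|=\delta_\alpha(H)
 \qquad\text{for }\alpha\in\Phi^+\setminus\mathcal B,
\]
and
\begin{equation}\label{eq:bad}
 \sum_{\alpha\in\mathcal B}\log^+\frac{\eps}{\delta_\alpha(H)}\le\eps N.
\end{equation}
\end{lemma}

\begin{proof}
The point $\operatorname{Re}H$ lies in the closed fundamental alcove, which is a
simplex. Choose a random vertex $v$ with $\E v=\operatorname{Re}H$. For
$\alpha\in\Phi^+$, let $c_\alpha\in\{0,2\pi\}$ be a nearest point of $2\pi\Z$ to
$\alpha(H)$. Put $\mathcal B=\{\alpha\in\Phi^+:\alpha(v)\ne c_\alpha\}$.

At each vertex, all root values are multiples of $2\pi/n$ for some $n\le6$, since
the coefficients of the highest root are at most $6$. So $|\alpha(v)-c_\alpha|\ge1$
for $\alpha\in\mathcal B$. The variable $\alpha(v)-c_\alpha$ does not change sign.
Hence
\[
 \Prob(\alpha\in\mathcal B)\le\E|\alpha(v)-c_\alpha|
 =|\operatorname{Re}\alpha(H)-c_\alpha|\le\delta_\alpha(H).
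\]
As $\delta\log^+(\eps/\delta)\le\eps$, the left side of \eqref{eq:bad} has
expectation at most $\eps N$. Some vertex therefore satisfies \eqref{eq:bad}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:periodic}}

Let $Q^\vee$ be the coroot lattice. Both sides of the estimate are invariant
under the action of $W\ltimes2\pi Q^\vee$ on $H$. We may thus assume that
Lemma~\ref{lem:vertex} applies. Let $\Phi_v$ be the root subsystem
$\{\alpha\in\Phi:\alpha(v)\in2\pi\Z\}$. Its Weyl group fixes $v$ modulo
$2\pi Q^\vee$. Since $\lambda$ is integral,
\[
 A^\Phi_\lambda(H)=\sum_{u\in W_{\Phi_v}\backslash W}
 \det(u)e^{i\ip{u\lambda}{v}}A^{\Phi_v}_{u\lambda}(H-v).
\]

Apply \eqref{eq:master} to each irreducible component $\Psi$ of $\Phi_v$. Then
replace $h_\Psi$ by $\eps h$ in every factor. The logarithm of the loss is at most
\[
 \sum_\Psi|\Psi^+|\log^+\frac{\eps h}{h_\Psi}
 \le\sum_\Psi\frac{\eps h}2\rank\Psi\le\eps N.
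\]
Bound the factors of the roots in $\mathcal B$ by $1$. As $\lambda$ and $v$ are
real, we obtain
\begin{equation}\label{eq:partial}
 |A^\Phi_\lambda(H)|\le e^{C\eps N}\sum_{w\in W}\ex{w\lambda}{H}
 \prod_{\alpha\in\Phi^+\setminus\mathcal B}G_{w,\alpha},
\end{equation}
where
\[
 G_{w,\alpha}=\min\Bigl\{1,
 \frac{12\,\delta_\alpha(H)\,|\ip{w\lambda}{\alpha^\vee}|}{\eps^7h}\Bigr\}.
\]

It remains to restore the roots in $\mathcal B$. We have
\[
 -\log G_{w,\alpha}\le\log^+\frac\eps{\delta_\alpha(H)}
 +\log^+\frac{\eps h}{|\ip{w\lambda}{\alpha^\vee}|}.
\]
The sum of the last term over $\alpha\in\Phi^+$ is independent of $w$. To estimate
it, we may take $w\lambda$ dominant. Then $\ip{w\lambda}{\alpha^\vee}$ is at least
the height of $\alpha^\vee$. There are at most $r$ positive coroots of each height
\cite[\S3.20]{Humphreys}, so the sum is at most
\[
 r\sum_{j\ge1}\log^+\frac{\eps h}j\le r\eps h=2\eps N.
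\]
Together with \eqref{eq:bad}, this gives
$\prod_{\alpha\in\mathcal B}G_{w,\alpha}\ge e^{-3\eps N}$. Hence
\eqref{eq:partial} remains true with the product taken over all of $\Phi^+$.
Distributing $e^{C\eps N}$ among the roots and replacing $\eps$ by $c\eps$ proves
Theorem~\ref{thm:periodic}.\qed

\end{document}
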